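\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mix}{mix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\;\mathrm{d}}
\numberwithin{equation}{section}

\title{Bressan's bound for shears by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Cooperman's theorem that a velocity field which is a shear at each time mixes at most exponentially in the $L^1$ norm of its gradient. The main estimate reduces to the Cauchy--Schwarz inequality in $\R^2$ and one change of variables, and the constant is explicit.
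\end{abstract}
\keywords{mixing scale, shear, distance function}
\subjclass{35Q49}
\maketitle

\section{Introduction}
Let a divergence-free field $b$ stir the torus $\T^2 := \R^2/(2\pi\Z)^2$ for one unit of time. A scalar carried by $b$ solves
\begin{equation}\label{eq:transport}
\begin{cases}
D_t u + b \cdot D_x u = 0 &\qquad \text{in $(0,1) \times \T^2$,}\\
u(0, \cdot) = u_0 &\qquad \text{on $\T^2$,}
\end{cases}
\end{equation}
and we ask how finely $u(1,\cdot)$ can be mixed for a given cost $\|D_x b\|_{L^1} := \int_0^1 \int_{\T^2} |D_x b| \dd x \dd t$. Here $|\cdot|$ is the Euclidean norm.

Bressan~\cite{Bressan} conjectured that the scale of mixing is at least exponentially small in the cost. Crippa--De~Lellis~\cite{CDL} proved such a bound with $L^p$, $p > 1$, in place of $L^1$. Had\v{z}i\'{c}--Seeger--Smart--Street~\cite{HSSS} proved it with a Hardy space norm, and used a shear to show that their singular integral estimate fails in $L^1$. Cooperman~\cite{Cooperman} then obtained the $L^1$ bound for fields which are shears at each time. Some restriction on the field is needed: Bou-Rabee--Cooperman~\cite{BRC} recently disproved the general conjecture by combining shears with rotations of squares.

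This paper gives a simpler proof of the bound for shears, Theorem~1 of~\cite{Cooperman}. We do not revisit the random example in Theorem~2 of that paper. We call a vector field on $\T^2$ a \emph{shear} if it is divergence-free and its values lie on one line through the origin. The mixing scale is normalized as in~\cite{Cooperman}.

\begin{defn}
Let $b \in L^1([0,1]; W^{1,1}(\T^2;\R^2))$ be divergence-free, and let $u$ solve~\eqref{eq:transport} with $u_0 = 2$ on $\{0 < x_1 \leq \pi\}$ and $u_0 = -2$ elsewhere. Then $\mix(b)$ is the supremum of the radii of the balls $B \subseteq \T^2$ with
\[ \left| \frac{1}{|B|} \int_B u(1,x) \dd x \right| > 1. \]
\end{defn}

The definition rests on the theorem of DiPerna--Lions~\cite[Section~II]{DL} that, for such $b$ and bounded $u_0$, equation~\eqref{eq:transport} has exactly one bounded weak solution, which we take weakly continuous in time. Apart from textbook real analysis, this is the only result used to prove the following theorem.

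\begin{thm}\label{thm:main}
Let $b \in L^1([0,1]; W^{1,1}(\T^2;\R^2))$, and suppose that $b(t,\cdot)$ is a shear for almost every $t$, in a direction which may depend on $t$. Then $u(1,\cdot) = 2$ almost everywhere on some ball of radius $\exp(-\frac12\|D_x b\|_{L^1})$. In particular,
\[ \mix(b) \geq \exp\left(-\tfrac12 \|D_x b\|_{L^1}\right). \]
\end{thm}

In~\cite{Cooperman} the conclusion is written as $|\log \mix(b)| \leq C\|D_x b\|_{L^1}$. Theorem~\ref{thm:main} gives this with $C = \frac12$ whenever $\mix(b) \leq 1$. It also gives it with $C = \frac32$ whenever $\|D_x b\|_{L^1} \geq 1$, because $u(1,\cdot)$ has mean zero and so $\mix(b) \leq \operatorname{diam} \T^2 < e^{3/2}$. The form with absolute values needs some such proviso, since $\mix(0) \geq \pi/2 > 1$.

Two ideas are taken from~\cite{Cooperman}, which in turn builds on the logarithmic functionals of~\cite{CDL}. The first is to follow the logarithm of the distance $d$ from a particle to the opposite phase. The second is that a shear acts on $d$ only through the component of $D_x d$ along the flow. In~\cite{Cooperman}, the rate of change is then expressed through a measurable choice of nearest points as a singular kernel. That kernel is bounded by locating an almost minimal value of $d$ on each line, splitting the line into near and far parts, and estimating the two separately. We replace this whole analysis by one observation: the weight to be integrated is bounded pointwise by the Jacobian of a homeomorphism of the torus.

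Section~\ref{sec:smooth} contains the argument, and Section~\ref{sec:rough} is a routine approximation which removes the smoothness assumption.

\section{Smooth shears leave a large ball unmixed}\label{sec:smooth}
Here we prove Theorem~\ref{thm:main} for \emph{step fields}, meaning that $[0,1]$ splits into finitely many intervals, on each of which $b(t,\cdot)$ is a fixed smooth shear. We identify sets and functions on $\T^2$ with their periodic lifts to $\R^2$.

The main estimate involves neither time nor a flow. Its proof uses a substitution familiar from mollification with a variable radius (see~\cite[Lemma~3.2]{CMWW}), where the radius is assumed to have Lipschitz constant less than $1$. A distance function has Lipschitz constant exactly $1$, so the Jacobian can degenerate. Inequality~\eqref{eq:jacobian} shows that, for a shear, the integrand degenerates with it.

\begin{lem}\label{lem:key}
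If $b$ is a smooth shear and $d \colon \T^2 \to [0,\infty)$ is $1$-Lipschitz, then
\begin{equation}\label{eq:key}
\int_{\{d > 0\}} \; \max_{|y-x| \leq d(x)} \frac{|(b(x) - b(y)) \cdot D_x d(x)|}{d(x)} \dd x \leq \pi \int_{\T^2} |D_x b| \dd x.
\end{equation}
\end{lem}
\begin{proof}
Choose orthonormal coordinates on the plane in which $b$ is vertical; they need not be aligned with the periods. As $b$ is divergence-free, $b(x) = (0, v(x_1))$ and $|D_x b(x)| = |v'(x_1)|$. For $|\theta| < \pi/2$, set
\[ \Psi_\theta(x) := (x_1 + d(x) \sin\theta, \; x_2). \]
This is the identity plus a periodic map with Lipschitz constant less than $1$, so it is a bi-Lipschitz homeomorphism of $\T^2$. If $|y - x| \leq d(x)$, the substitution $s = x_1 + d(x)\sin\theta$ gives
\begin{equation}\label{eq:oscillation}
|v(x_1) - v(y_1)| \leq \int_{x_1 - d(x)}^{x_1 + d(x)} |v'(s)| \dd s = d(x) \int_{-\pi/2}^{\pi/2} |D_x b(\Psi_\theta(x))| \cos\theta \dd\theta.
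\end{equation}
Since $|D_x d| \leq 1$, Cauchy--Schwarz gives $|D_{x_2} d| \cos\theta - D_{x_1} d \, \sin\theta \leq 1$ almost everywhere. In other words,
\begin{equation}\label{eq:jacobian}
|D_{x_2} d| \cos\theta \leq 1 + D_{x_1} d \, \sin\theta = \det D_x \Psi_\theta.
\end{equation}
The numerator in~\eqref{eq:key} equals $|v(x_1) - v(y_1)| \, |D_{x_2} d(x)|$. By~\eqref{eq:oscillation} and~\eqref{eq:jacobian}, the left side of~\eqref{eq:key} is therefore at most
\[ \int_{-\pi/2}^{\pi/2} \int_{\T^2} |D_x b(\Psi_\theta(x))| \det D_x\Psi_\theta(x) \dd x \dd\theta = \pi \int_{\T^2} |D_x b| \dd x. \qedhere \]
\end{proof}

Next, we integrate along trajectories. For a step field $b$, let $\Phi$ be the flow, so that $D_t \Phi(t,x) = b(t, \Phi(t,x))$ and $\Phi(0,x) = x$. Each $\Phi(t,\cdot)$ is an area-preserving diffeomorphism of $\T^2$.

\begin{prop}\label{prop:distance}
Let $b$ be a step field, let $K \subseteq \T^2$ be closed and nonempty, and put $d(t,x) := \dist(x, \Phi(t,K))$. Then
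\[ \int_{\T^2 \setminus K} \left| \log \frac{d(1, \Phi(1,x))}{d(0,x)} \right| \dd x \leq \pi \|D_x b\|_{L^1}. \]
\end{prop}
\begin{proof}
The function $d$ is $1$-Lipschitz in $x$ and $\|b\|_{L^\infty}$-Lipschitz in $t$, hence differentiable almost everywhere. Take a point of differentiability $(t,x)$ with $d(t,x) > 0$ and $t$ interior to one of the time intervals. Let $y = \Phi(t,z)$, with $z \in K$, be any point of $\Phi(t,K)$ nearest to $x$. The function $(s,w) \mapsto |w - \Phi(s,z)|$ is smooth near $(t,x)$ and touches $d$ from above there, so the two have the same derivatives at $(t,x)$. Thus $D_t d = -b(t,y) \cdot D_x d$, and
\begin{equation}\label{eq:material}
(D_t d + b \cdot D_x d)(t,x) = (b(t,x) - b(t,y)) \cdot D_x d(t,x), \qquad |y - x| = d(t,x).
\end{equation}

For $x \notin K$, the function $t \mapsto d(t, \Phi(t,x))$ is positive and Lipschitz on $[0,1]$, so its logarithm is Lipschitz. Since the flow preserves area, almost every trajectory is at a point of differentiability of $d$ at almost every time, and the chain rule applies. Therefore
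\begin{align*}
\int_{\T^2 \setminus K} \left| \log \frac{d(1, \Phi(1,x))}{d(0,x)} \right| \dd x
&\leq \int_0^1 \int_{\T^2 \setminus K} \left| \frac{\mathrm{d}}{\mathrm{d}t} \log d(t, \Phi(t,x)) \right| \dd x \dd t\\
&= \int_0^1 \int_{\{d(t,\cdot) > 0\}} \frac{|D_t d + b \cdot D_x d|}{d} \dd x \dd t.
\end{align*}
By~\eqref{eq:material} and Lemma~\ref{lem:key}, the last expression is at most $\pi\|D_x b\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for step fields]
Take $K := \{\pi \leq x_1 \leq 2\pi\}$. The strip $\{1 \leq x_1 \leq \pi - 1\}$ has area $2\pi(\pi - 2) > 2\pi$, and $d(0,\cdot) \geq 1$ on it. By Proposition~\ref{prop:distance}, it contains a point $x$ at which the integrand is at most $\frac12\|D_x b\|_{L^1}$. Hence
\[ d(1, \Phi(1,x)) \geq \exp\left(-\tfrac12\|D_x b\|_{L^1}\right) =: r. \]
The open ball $B_r(\Phi(1,x))$ misses $\Phi(1,K)$, so $u(1,\cdot) = u_0 \circ \Phi(1,\cdot)^{-1}$ equals $2$ on it.
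\end{proof}

\section{Rough shears via approximation}\label{sec:rough}
Finally, let $b$ be any field allowed in Theorem~\ref{thm:main}. Averaging in time could combine shears of different directions, so we sample in time instead. Write $\|\cdot\|$ for the norm of $W^{1,1}(\T^2;\R^2)$ and extend $b$ by zero outside $[0,1]$. Cut $[0,1]$ into intervals $I_1, \dots, I_n$ of length $1/n$. Choose $s_j \in I_j$ such that $b(s_j)$ is a shear and $\int_{I_j} \|b(t) - b(s_j)\| \dd t$ is at most its average over all choices of $s_j \in I_j$. Then
\[ \sum_{j=1}^n \int_{I_j} \|b(t) - b(s_j)\| \dd t \leq 2 \sup_{|h| \leq 1/n} \int_\R \|b(t+h) - b(t)\| \dd t, \]
which tends to $0$ by continuity of translations in $L^1$. On $I_j$, let $b_n$ be a spatial mollification of $b(s_j)$ lying within $1/n$ of it in $W^{1,1}$. A mollified shear is a shear, so the $b_n$ are step fields, and $b_n \to b$ in $L^1([0,1]; W^{1,1})$.

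Let $u_n$ solve~\eqref{eq:transport} with velocity $b_n$. Then $|u_n| \leq 2$, and by Section~\ref{sec:smooth} we have $u_n(1,\cdot) = 2$ on a ball $B_{r_n}(p_n)$, where $r_n \to r := \exp(-\frac12\|D_x b\|_{L^1})$. Along a subsequence, $p_n \to p$, while $u_n$ and $u_n(1,\cdot)$ converge weakly-$*$ in $L^\infty$ to some $\bar u$ and $w$. For every $\varphi \in C^\infty([0,1] \times \T^2)$, the identity
\[ \int_{\T^2} \big( u_n(1,x)\varphi(1,x) - u_0(x)\varphi(0,x) \big) \dd x = \int_0^1 \int_{\T^2} u_n \, (D_t \varphi + b_n \cdot D_x \varphi) \dd x \dd t \]
passes to the limit, because $b_n \to b$ strongly in $L^1$. So $\bar u$ is a bounded weak solution of~\eqref{eq:transport} with final value $w$, and uniqueness gives $w = u(1,\cdot)$. Each compact subset of $B_r(p)$ lies in $B_{r_n}(p_n)$ for large $n$. Hence $u(1,\cdot) = 2$ almost everywhere on $B_r(p)$, and Theorem~\ref{thm:main} follows. \qed

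\end{document}
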